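\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\logit}{logit}

\begin{document}

\title{Sharp Guarantees for Robust Sample Size Determination\\ from Two Simulated Sample Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simulation-based study design is much cheaper when a whole power curve can be recovered from simulations at two sample sizes. Hagar and Martin (2025) justify this shortcut by showing that the logit of a normal-theory proxy for the $p$-value has a limiting slope in the sample size. We prove that the true quantiles of $p$-values based on smooth M-estimators have this slope when the influence function is nonlattice. At a uniformly drawn quantile level, we characterize exactly when the slope holds. We then give a new interpolation rule that pairs lower and upper order statistics. Under moment and Cram\'er-type conditions, $R$ repetitions at each of two sample sizes of order $N$ yield the true power curve on that scale with error $O(N^{-3/2}+R^{-1/2})$, uniformly in the effect size. No method using the same simulated $p$-values has a better rate. For large $N$ and enough repetitions, the recommendation is within one unit of the smallest sample size that attains the target power under all data-generating processes considered.
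\end{abstract}

\section{Introduction}\label{sec:intro}

A study should be large enough to have adequate power under every data-generating process that its designers find plausible. For analyses based on estimating equations or mixed models, power is typically found by simulation. Sample size determination (SSD) then calls for many model fits at each candidate sample size $n$ and under each process. One way to lower this cost is to search over $n$ by stochastic approximation \citep{chen2026}. Another is to use large-sample theory to carry simulation results from one value of $n$ to another.

\citet{hagarmartin2025} take the second route, building on the Bayesian method of \citet{hagarstevens2025}. They simulate $p$-values at two sample sizes and interpolate the logits of matching order statistics linearly in $n$. Their Theorem 1 concerns the proxy $p$-value $1-\Phi(a_1\sqrt n+b_1(u))$, where $a_1$ is a standardized effect and $u$ is a quantile level. It states that the derivative of the logit of this proxy tends to $-a_1^2/2$.

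That theorem leaves two questions open. The first is whether the true sampling distribution has the same slope. The law of large numbers and central limit theorem for log $p$-values \citep{bahadur1960,lambert1982} locate the quantiles only up to $o(\sqrt n)$, which says nothing about consecutive sample sizes. The second question is how accurate a recommendation from two sample sizes can be. A limit with a fixed effect cannot answer it, because power tends to one in that limit.

We answer both questions. Theorem \ref{thm1} proves the limiting slope for the true distribution and identifies when it fails. Theorem \ref{thm2} shows that a different pair of straight lines recovers the true power curve with systematic error $O(n^{-3/2})$. This is smaller than the power gained from one more sampling unit, which is of order $n^{-1}$. Theorem \ref{thm3} shows that the rate is optimal.

Our interpolation rule is a form of Richardson extrapolation, which \citet{bickel1988} applied to bootstrap distributions simulated at several sample sizes; see also \citet{bertail1997} and \citet{bickel1997}. It relies on the classical parity of Cornish--Fisher polynomials \citep{hall1992}. We claim neither idea. Our contribution is their use in a design procedure with a guarantee that is uniform over effect sizes, covers the whole distribution, includes simulation error and has a matching lower bound.

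Section \ref{sec:prelim} sets out notation. Section \ref{sec:true} treats the limiting slope, and Section \ref{sec:ssd} presents the SSD procedure and its guarantees. Section \ref{sec:studies} gives two numerical illustrations, and Section \ref{sec:disc} discusses limitations. The appendices contain the regularity conditions and all proofs.

\section{Preliminaries}\label{sec:prelim}

Let $W_1,\dots,W_n$ be independent sampling units (ISUs), each distributed as $W$ under a process $\Psi_1$. An ISU may be a cluster of dependent observations. The M-estimator $\hat\eta_n\in\mathbb R^d$ solves $\sum_{i=1}^n\psi(W_i,\eta)=0$, and its target $\eta_1$ solves $\E\psi(W,\eta)=0$. We consider real-valued test statistics
\begin{equation}\label{eq:stat}
T_n=\sqrt n\,h(\hat\eta_n,1/n)
\end{equation}
with one-sided $p$-value $1-\Phi(T_n)$. Here $\Phi$ is the standard normal distribution function, $\phi$ is its density, and $z_u=\Phi^{-1}(u)$.

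The usual choice for $H_0:\theta\le\theta_0$ is $T_n=\sqrt n(\hat\theta_n-\theta_0)/\hat\lambda_n$. Model-based and sandwich standard errors fit (\ref{eq:stat}) once the matrices that they estimate are appended to $\eta$ \citep{stefanski2002}. The second argument of $h$ permits small-sample corrections. For $H_0:\theta\ge\theta_0$, we change the sign of $h$. For $H_0:\theta=\theta_0$, the $p$-value is $2\{1-\Phi(|T_n|)\}$.

With $A=\E\,\partial_\eta\psi(W,\eta_1)$, the standardized effect, the influence function of the statistic and its variance are
\begin{equation}\label{eq:infl}
a=h(\eta_1,0),\qquad Y=-\nabla_\eta h(\eta_1,0)^\top A^{-1}\psi(W,\eta_1),\qquad \sigma^2=\E Y^2.
\end{equation}
When $\hat\lambda_n$ is the null standard deviation $\lambda_0$, $a$ is the constant $a_1=(\theta_1-\theta_0)/\lambda_0$ of \citet{hagarmartin2025}. We call $Y$ \emph{nonlattice} if it is not concentrated on any set $y_0+\tau\mathbb Z$.

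Appendix \ref{app:A} states two conditions. Condition R($s$) requires $s$ derivatives, $s$ moments and selection of the consistent root. In particular, R(2) is essentially the classical set of conditions for asymptotic normality \citep[Section 5.6]{vaart1998}, with a square-integrable bound on the derivatives. Condition (C) is Cram\'er's condition for directions near $Y$. It holds if the estimating functions depend smoothly on one continuously distributed response or covariate that affects $Y$. All other variables may be discrete (Lemma \ref{lem:cramer}).

\section{The True Sampling Distribution of \texorpdfstring{$p$}{p}-Values}\label{sec:true}

Let $F_n$ be the distribution function of $T_n$ under $\Psi_1$, and let $q_n(u)=\inf\{x:F_n(x)\ge u\}$. Define
\[
p_n(u)=1-\Phi(q_n(u)),\qquad l_n(u)=\logit p_n(u).
\]
If $U$ is uniform on $(0,1)$, then $p_n(U)$ has exactly the distribution of the $p$-value. The proxy of \citet{hagarmartin2025} replaces $q_n(u)$ with a normal quantile. Theorem \ref{thm1} makes no such replacement. Because $n$ is an integer, slopes are expressed as differences.

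\begin{theorem}\label{thm1}
Suppose that R(2) holds and $a>0$. As $n\to\infty$, the following statements hold.
\begin{enumerate}
\item[(a)] For every $u\in(0,1)$ and all integers $m_n\to\infty$, however slowly,
\[
\frac{l_{n+m_n}(u)-l_n(u)}{m_n}\to-\frac{a^2}{2}.
\]
\item[(b)] If $Y$ is nonlattice, then $l_{n+1}(u)-l_n(u)\to-a^2/2$ for every $u\in(0,1)$.
\item[(c)] For uniform $U$, $l_{n+1}(U)-l_n(U)\to-a^2/2$ in probability if and only if $Y$ is not concentrated on a set $y_0+\tau\mathbb Z$ with $0<y_0<\tau$.
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{app:B}. Applying the theorem to $|h|$ gives the same conclusions for half of a two-sided $p$-value whenever $a\ne0$. For an equivalence test, the theorem applies to each one-sided $p$-value.

Part (a) says that the slope of the proxy is correct over every growing window, even for discrete data. Parts (b) and (c) concern a single additional ISU. For instance, the influence function of a Wald or score test for a binomial proportion takes one negative and one positive value. It therefore lies on a lattice that misses zero, and the one-step slope fails.

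Under stronger moment and nonlattice assumptions, part (b) would follow from a one-term Cornish--Fisher expansion; see \citet{hall1980} for the median of a sum. Under R(2), $Y$ may have no third moment. We therefore compare consecutive distributions directly, without expanding either one.

\section{Robust Sample Size Determination Procedure}\label{sec:ssd}

At a sample size with power $1-\beta$, the quantity $a\sqrt n$ is moderate. Logits are not linear in that range, and Section \ref{sec:studies} shows that interpolating them leaves a relative error in $n$ that does not vanish. We need a rule whose accuracy does not depend on $a$.

The rule comes from the expansion
\[
q_n(u)\approx a\sqrt n+\sigma\{z_u+n^{-1/2}c_1(z_u)+n^{-1}c_2(z_u)\},
\]
in which $c_1$ is even and $c_2$ is odd. There are four unknown coefficients, apparently too many for two sample sizes. However, $q_n(1-u)$ involves the same four coefficients with alternating signs. To this order, both $\sqrt n\{q_n(u)+q_n(1-u)\}$ and $n\{q_n(u)-q_n(1-u)\}$ are linear in $n$.

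We state the rule for any number $J\ge1$ of simulated sample sizes. For an integer $N$ and a constant $L\ge1$, suppose that
\begin{equation}\label{eq:nodes}
N\le n_1<\dots<n_J\le LN,\qquad n_{j+1}-n_j\ge N/L.
\end{equation}
Let $t_{1,j}\le\dots\le t_{R,j}$ be the ordered values of $R$ independent simulations of $T_{n_j}$, and put $t^{\pm}_{r,j}=(t_{r,j}\pm t_{R+1-r,j})/2$. For $n\ge N$, define
\begin{equation}\label{eq:rule}
\hat t^{(n)}_r=\sum_{j=1}^J w_j(n)\left(\sqrt{\frac n{n_j}}\;t^+_{r,j}+t^-_{r,j}\right),\qquad
w_j(n)=\prod_{i\ne j}\frac{1/n-1/n_i}{1/n_j-1/n_i}.
\end{equation}
We estimate $F_n$ by the empirical distribution function $\hat F_n$ of $\{\hat t^{(n)}_r\}_{r=1}^R$. Algorithm \ref{alg} implements the case $J=2$ for a one-sided test and processes $\{\Psi_{1,k}\}_{k=1}^K$. It has the same simulation cost as the procedure of \citet{hagarmartin2025} and requires no knowledge of $a$, $\sigma$, $c_1$ or $c_2$.

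\begin{algorithm}[htb]
\caption{Robust SSD with Paired Order Statistics}\label{alg}
\begin{algorithmic}[1]
\Procedure{PairedSSD}{$\{\Psi_{1,k}\}_{k=1}^K$, $\alpha$, $\beta$, $R$, $N$, $n_1$, $n_2$}
\For{$k$ in $1$:$K$}
\State Simulate $R$ statistics under $\Psi_{1,k}$ at each of $n_1$ and $n_2$, and compute the $t^\pm_{r,j}$
\For{$r$ in $1$:$R$}
\State Let $g_r^+$ be the line through the points $(n_j,\sqrt{n_j}\,t^+_{r,j})$, $j=1,2$
\State Let $g_r^-$ be the line through the points $(n_j,n_j\,t^-_{r,j})$, $j=1,2$
\State Set $\hat t^{(n)}_r=g^+_r(n)/\sqrt n+g^-_r(n)/n$
\EndFor
\State Let $\hat n_k$ be the least $n\ge N$ with $R^{-1}\sum_r\mathbb I\{\hat t^{(n)}_r\ge z_{1-\alpha}\}\ge1-\beta$\label{line:power}
\EndFor
\State \Return $\hat n=\max_k\hat n_k$
\EndProcedure
\end{algorithmic}
\end{algorithm}

For a two-sided test, we interpolate the signed statistics and use $|\hat t_r^{(n)}|\ge z_{1-\alpha/2}$ in Line \ref{line:power}. For an equivalence test, we estimate the two one-sided powers $\pi_L$ and $\pi_U$ and use $\pi_L+\pi_U-1$. This quantity falls short of the power only by the probability that the $100(1-2\alpha)\%$ confidence interval contains both equivalence limits.

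\begin{theorem}\label{thm2}
Assume (\ref{eq:nodes}), and let $e_R=\{\log(2J/\gamma)/(2R)\}^{1/2}$ for $\gamma\in(0,1)$. With probability at least $1-\gamma$, the following bounds hold simultaneously for all $n\ge N$.
\begin{enumerate}
\item[(a)] Under R($2J+2$) and (C),
\[
\sup_x|\hat F_n(x)-F_n(x)|\le C\sqrt{n/N}\,\bigl(N^{1/2-J}+e_R\bigr).
\]
The constant $C$ depends only on $J$, $L$, $d$ and the constant $\Lambda$ in the conditions. It does not depend on $a$.
\item[(b)] For any sequence of statistics, whether or not of the form (\ref{eq:stat}), and any $a\in\mathbb R$ and $\sigma>0$,
\[
\sup_x|\hat F_n(x)-F_n(x)|\le C\sqrt{n/N}\,(\omega+e_R),\qquad
\omega=\max_{m\in\{n,n_1,\dots,n_J\}}\sup_z|F_m(a\sqrt m+\sigma z)-\Phi(z)|,
\]
where $C$ depends only on $J$ and $L$. Under R(3), the choices in (\ref{eq:infl}) give $\omega=O(N^{-1/2})$.
\end{enumerate}
\end{theorem}

For $J=2$ and $n$ of order $N$, part (a) bounds the systematic error in power by $O(N^{-3/2})$ at all significance levels. Part (b) shows that the rule is consistent on that scale whenever the normal approximation behind the proxy is valid. The next result converts part (a) into a guarantee for the recommendation. Its assumption on the effects says that $N$ has the right order of magnitude.

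\begin{corollary}\label{cor}
Consider a one-sided or two-sided test, with $J=2$ in (\ref{eq:nodes}). Suppose that each $\Psi_{1,k}$ satisfies R(6) and (C) with the same $\Lambda$, and has an effect $a_k$ with $1/L\le a_k\sqrt N\le L$. Let $n^*$ be the least $n\ge N$ whose true power is at least $1-\beta$ under all $K$ processes. There is a constant $C=C(L,d,\Lambda,\alpha,\beta)$ such that, if $N\ge C$ and $R\ge C\log(4K/\gamma)$, then with probability at least $1-\gamma$,
\[
|\hat n-n^*|<1+C\left\{N^{-1/2}+N\sqrt{\log(4K/\gamma)/R}\right\}.
\]
In particular, $|\hat n-n^*|\le1$ with that probability once $N$ and $R/\{N^2\log(4K/\gamma)\}$ are large enough.
\end{corollary}

Theorem \ref{thm2} and Corollary \ref{cor} are proved in Appendix \ref{app:C}. Away from the simulated sample sizes, every factor in Theorem \ref{thm2}(a) is necessary.

\begin{theorem}\label{thm3}
Fix $J$, $L$ and $\alpha$. There are constants $c,\Lambda>0$ and a statistic of the form (\ref{eq:stat}) with the following property. Assume (\ref{eq:nodes}), and let $n\ge N$ satisfy $\min_j|n-n_j|\ge N/L$. Let $\hat\pi$ be any estimator of the power $\pi(n)=\Pr(T_n\ge z_{1-\alpha})$ based on $R$ independent $p$-values at each of $n_1,\dots,n_J$. Then, under some process that satisfies R($2J+2$) and (C) with constant $\Lambda$,
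\[
\Pr\left[|\hat\pi-\pi(n)|\ge c\min\left\{1,\sqrt{n/N}\,\bigl(N^{1/2-J}+R^{-1/2}\bigr)\right\}\right]\ge\frac14.
\]
If $R$ is at most a fixed power of $N$ and $N$ is large, then $h$ can be chosen not to depend on its second argument. In that case, $h$, $c$ and $\Lambda$ may depend on the power.
\end{theorem}

The proof is in Appendix \ref{app:D}. It also exhibits two processes whose $p$-values have the same distribution at one given sample size but whose required sample sizes differ by order $\sqrt N$. Two is therefore the smallest number of prespecified sample sizes for which Corollary \ref{cor} can hold.

\section{Numerical Studies}\label{sec:studies}

We use two examples with known sampling distributions. Exact quantiles replace simulated order statistics, so only the interpolation error remains. The values can be checked with standard tables.

\subsection{Normal Responses}

Let $T_n\sim\mathcal N(a\sqrt n,1)$, so that the proxy is exact. Take a one-sided test with $\alpha=0.05$ and $\beta=0.2$. Apart from rounding, $n^*=(z_{0.95}+z_{0.8})^2/a^2$. At $n_1=n^*/2$ and $n_2=2n^*$, the logits $l_n(0.2)$ are about $-1.52$ and $-5.59$, whatever the value of $a$. The line through them reaches $\logit(0.05)$ at about $1.026\,n^*$. This small relative error agrees with the good empirical performance reported by \citet{hagarmartin2025}, but it persists as $n^*\to\infty$. Rule (\ref{eq:rule}) is exact in this example.

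\subsection{Exponential Responses}

Let the ISUs be exponential with mean $\theta=1.5$, and test $H_0:\theta\le1$ with $T_n=\sqrt n(\bar W_n-1)$. Then $T_n$ is distributed as $(0.75\chi^2_{2n}-n)/\sqrt n$. We extrapolate from $n_1=20$ and $n_2=30$ to $n=50$ at $u=0.1$, the level that governs $90\%$ power. The lower and upper deciles are $29.0505$ and $51.8051$ for $\chi^2_{40}$, and $46.4589$ and $74.3970$ for $\chi^2_{60}$. From these values, rule (\ref{eq:rule}) predicts $p_{50}(0.1)=0.0480$, and the logit line predicts $0.043$. The lower decile of $\chi^2_{100}$ is $82.3581$, so the true value is $0.0480$.

\section{Discussion}\label{sec:disc}

The limiting slope derived for proxy $p$-values is a property of the true sampling distribution, apart from an explicit lattice obstruction. Two simulated sample sizes also carry more information than that slope suggests. Pairing their order statistics attains the optimal rate for the power curve and locates the robust sample size to within one ISU.

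These results have limits. Accuracy to one ISU uses $R$ of order $N^2$, and simulation error dominates the bound for two sample sizes until $R$ is of order $N^3$. The constants in Theorem \ref{thm2}(a) are not explicit. The lower bound applies to methods that see only the simulated $p$-values, and not to methods that analyze the data-generating process itself. Finally, Theorems \ref{thm1} and \ref{thm2}(a) assume identically distributed ISUs and smooth, finite-dimensional estimating equations. Analyses with infinite-dimensional nuisance parameters or resampled standard errors are covered only through Theorem \ref{thm2}(b). Higher-order guarantees for those analyses, and for sequential designs, are left for future work.

\appendix

\section{Regularity Conditions}\label{app:A}

For an integer $s\ge2$, Condition R($s$) requires the following for some $\Lambda\ge1$. Let $\mathcal B$ be the closed ball of radius $1/\Lambda$ about $\eta_1$.
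\begin{enumerate}
\item[(R1)] The map $\psi(w,\cdot)$ is $s$ times continuously differentiable on $\mathcal B$. Its partial derivatives of orders $0,\dots,s$ are bounded there by $M(w)$, where $\E M(W)^s\le\Lambda$. Also, $\E\psi(W,\eta_1)=0$ and $\|A^{-1}\|\le\Lambda$.
\item[(R2)] The function $h$ is $s$ times continuously differentiable on $\mathcal B\times[0,1/\Lambda]$, with partial derivatives of orders $1,\dots,s$ bounded by $\Lambda$. Also, $\sigma^2\ge1/\Lambda$.
\item[(R3)] Outside an event of probability at most $\Lambda n^{-s/2}$, if the estimating equation has a root in $\mathcal B$, then $\hat\eta_n$ is a root nearest to $\eta_1$.
\end{enumerate}
Requirement (R3) is automatic when the equation has at most one root.

Let $X\in\mathbb R^D$ list the centered derivatives $\partial_\eta^\nu\psi(W,\eta_1)-\E\,\partial_\eta^\nu\psi(W,\eta_1)$ for multi-indices $0\le|\nu|\le s-1$. By (\ref{eq:infl}), $Y=b^\top X$ for a vector $b$ supported on the coordinates with $\nu=0$. The second condition is
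\begin{enumerate}
\item[(C)] $|\E\exp\{it(b+y)^\top X\}|\le1-1/\Lambda$ whenever $|t|\ge\Lambda$ and $|y|\le1/\Lambda$.
\end{enumerate}

\begin{lemma}\label{lem:cramer}
Suppose that $W=(\xi,W')$, where the scalar $\xi$ has a conditional density given $W'$. If $X$ is continuously differentiable in $\xi$ and $\Pr(\partial_\xi Y\ne0)>0$, then (C) holds for all large $\Lambda$.
\end{lemma}

\begin{proof}
Choose $c>0$ so that $\mathcal O=\{|\partial_\xi Y|>2c|\partial_\xi X|\}$ has positive probability. Fix $W'$ and a compact interval $I$ in the corresponding open section of $\mathcal O$. For $|y|\le c$, the functions $g_y=(b+y)^\top X$ have derivatives that are equicontinuous and bounded away from zero on $I$.

On a short subinterval containing $\xi_0$, the factor $g_y'(\xi)/g_y'(\xi_0)$ is uniformly close to one. Inserting it makes the integral of $\exp(itg_y)$ over that subinterval $O(1/|t|)$. Hence $\sup_{|y|\le c}|\int_I\exp(itg_y)\,d\xi|\to0$ as $|t|\to\infty$. Approximate the conditional density on the section in $L^1$ by step functions, and then apply dominated convergence in $W'$. This gives $\limsup_{|t|\to\infty}\sup_{|y|\le c}|\E\exp(itg_y)|\le1-\Pr(\mathcal O)$.
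\end{proof}

Condition (C) is stable under small changes in $b$. In a linear model with sandwich standard errors, for example, changing the treatment effect leaves $X$ unchanged and moves $b$ continuously. If (C) holds at zero effect, one $\Lambda$ then serves for all small effects.

From here on, $c$ and $C$ are positive constants that may change between appearances, and $n$ is sufficiently large. In the next lemma and in Appendix \ref{app:edge}, the constants and the threshold for $n$ depend only on $(s,d,\Lambda)$. We write $\bar\psi_n(\eta)=n^{-1}\sum_i\psi(W_i,\eta)$, $\bar X_n=n^{-1}\sum_iX_i$ and $Z_n=\sqrt n\bar X_n$.

\begin{lemma}\label{lem:poly}
Assume R($s$). There are $r_0>0$ and events $\mathcal E_n$ with $\Pr(\mathcal E_n^c)\le Cn^{-s/2}$ on which $\bar\psi_n(\hat\eta_n)=0$, $|\hat\eta_n-\eta_1|\le\min(r_0,C|\bar X_n|)$,
\begin{equation}\label{eq:jac}
\|\partial_\eta\bar\psi_n(\eta)-A\|\le C(|\bar X_n|+|\eta-\eta_1|)\le\frac1{2\Lambda}\quad\text{for }|\eta-\eta_1|\le r_0,
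\end{equation}
and
\begin{equation}\label{eq:poly}
|h(\hat\eta_n,1/n)-a-\Pi(\bar X_n,1/n)|\le C(|\bar X_n|+1/n)^s.
\end{equation}
Here $\Pi(x,v)$ is a polynomial of degree at most $s-1$ with coefficients bounded by $C$, $\Pi(0,0)=0$ and $\nabla_x\Pi(0,0)=b$.
\end{lemma}

\begin{proof}
Let $\mathcal E_n$ be the event that the selection in (R3) holds, $|\bar X_n|\le c_0$ and $n^{-1}\sum_iM(W_i)\le\E M(W)+1$. The $s$th absolute moments of the centered means are $O(n^{-s/2})$, so Markov's inequality bounds $\Pr(\mathcal E_n^c)$. The mean value theorem gives (\ref{eq:jac}) if $r_0$ and $c_0$ are small.

After decreasing $c_0$, the map $\eta\mapsto\eta-A^{-1}\bar\psi_n(\eta)$ is a $1/2$-contraction of the ball of radius $r_0$ into itself. Its fixed point is the only root in that ball, so it equals $\hat\eta_n$. For every $\eta$ in the ball,
\begin{equation}\label{eq:contr}
|\hat\eta_n-\eta|\le2\Lambda|\bar\psi_n(\eta)|.
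\end{equation}
Taking $\eta=\eta_1$ bounds $|\hat\eta_n-\eta_1|$.

By the implicit function theorem, the polynomial equation
\[
\sum_{|\nu|\le s-1}\{\E\,\partial_\eta^\nu\psi(W,\eta_1)+x_\nu\}\,\delta^\nu/\nu!=0
\]
has a smooth solution $\delta(x)=-A^{-1}x_0+O(|x|^2)$ near $x=0$. The neighborhood and the bounds on derivatives are uniform, because the coefficients lie in a compact set on which $A$ is invertible. Decrease $c_0$ again if necessary. Taylor's theorem gives $|\bar\psi_n(\eta_1+\delta(\bar X_n))|\le C|\bar X_n|^s$ on $\mathcal E_n$. By (\ref{eq:contr}), $|\hat\eta_n-\eta_1-\delta(\bar X_n)|\le C|\bar X_n|^s$. Take $\Pi$ to be the Taylor polynomial of $h(\eta_1+\delta(x),v)-a$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{app:B}

Constants in this appendix may depend on $\Psi_1$. Put $V_n=\sqrt nT_n-na$, $S_n=\sum_{i\le n}Y_i$ and $\Delta_n=V_n-S_n$. Let $H_n$ and $H_n^0$ be the distribution functions of $V_n$ and $S_n$, and let $v_n(u)$ be the $u$-quantile of $V_n$.

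\subsection{Comparison with a Random Walk}

Let $\mathcal G=\mathbb R$ if $Y$ is nonlattice, and let $\mathcal G=\tau\mathbb Z$ if $Y$ is lattice with maximal span $\tau$. We use the local limit theorems of \citet{stone1965} and Gnedenko \citep[Section 49]{gnedenko1954}. For mean zero and finite positive variance, they state that for each fixed $y\in\mathcal G$,
\begin{equation}\label{eq:llt0}
\sqrt n\{H_n^0(x+y)-H_n^0(x)\}-\frac y\sigma\,\phi\Bigl(\frac x{\sigma\sqrt n}\Bigr)\to0\quad\text{uniformly in }x.
\end{equation}
Covering a long interval with short ones gives
\begin{equation}\label{eq:conc}
\sup_x\Pr(|S_n-x|\le y)\le C(1+y)/\sqrt n\qquad(y\ge0).
\end{equation}
Dominated convergence then shows that, for any integrable $\mathcal G$-valued random variable $\xi$,
\begin{equation}\label{eq:llt}
\sqrt n\{\E H_n^0(x+\xi)-H_n^0(x)\}-\frac{\E\xi}\sigma\,\phi\Bigl(\frac x{\sigma\sqrt n}\Bigr)\to0\quad\text{uniformly in }x.
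\end{equation}
The first part of the next lemma compares a statistic with its linear part through a concentration bound, in the spirit of \citet{chenshao2007}.

\begin{lemma}\label{lem:compare}
Under R(2), (i) $\sup_x|H_n(x)-H_n^0(x)|\le C_0n^{-1/2}$ for some $C_0$, and (ii) $\Pr(|\Delta_{n+1}-\Delta_n|>\rho)=O(1/n)$ for each $\rho>0$.
\end{lemma}

\begin{proof}
(i) By (\ref{eq:poly}) with $s=2$, $|\Delta_n|\le C(1+n|\bar X_n|^2)$ on $\mathcal E_n$. Split the sample into parts of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$, with means $\bar X^{(1)}$ and $\bar X^{(2)}$. Since $|\bar X_n|\le\max_j|\bar X^{(j)}|$,
\[
|H_n(x)-H_n^0(x)|\le\Pr(\mathcal E_n^c)+\sum_{j=1}^2\Pr\{|S_n-x|\le C(1+n|\bar X^{(j)}|^2)\}.
\]
In term $j$, condition on part $j$ and apply (\ref{eq:conc}) to the other part. The term is at most $Cn^{-1/2}\E(1+n|\bar X^{(j)}|^2)\le Cn^{-1/2}$.

(ii) Work on $\mathcal E_n\cap\mathcal E_{n+1}$. Put $M'=1+M(W_{n+1})$ and $\varrho=|\bar X_n|+M'/n$. Both $\hat\eta_n$ and $\hat\eta_{n+1}$ lie within $C\varrho$ of $\eta_1$. Subtracting their estimating equations gives
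\[
n(\hat\eta_{n+1}-\hat\eta_n)=-\tilde A^{-1}\psi(W_{n+1},\hat\eta_{n+1}),
\]
where $\tilde A$ averages $\partial_\eta\bar\psi_n$ over the segment between them. By (\ref{eq:jac}), $\|\tilde A^{-1}\|\le2\Lambda$ and $\|\tilde A^{-1}-A^{-1}\|\le C\varrho$. With $h_n=h(\hat\eta_n,1/n)$, we have $V_{n+1}-V_n=(h_{n+1}-a)+n(h_{n+1}-h_n)$. The mean value theorem now gives
\[
|\Delta_{n+1}-\Delta_n|=|V_{n+1}-V_n-Y_{n+1}|\le CM'\varrho=CM'|\bar X_n|+C(M')^2/n.
\]
By independence, the first term has second moment $O(1/n)$. The second has mean $O(1/n)$. Markov's inequality completes the proof.
\end{proof}

Lemma \ref{lem:compare}(i) and the central limit theorem give $v_n(u)/\sqrt n\to\sigma z_u$. In particular, $q_n(u)\to\infty$. The derivative of $\logit\{1-\Phi(x)\}$ is $-x\{1+o(1)\}$ as $x\to\infty$, and $q_n^2=na^2+2av_n+v_n^2/n$. By Cauchy's mean value theorem, for each $u$ and uniformly in $m\ge1$,
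\begin{equation}\label{eq:reduce}
l_{n+m}(u)-l_n(u)=-\{1+o(1)\}\left[\frac{ma^2}2+a\{v_{n+m}(u)-v_n(u)\}+o(1)\right].
\end{equation}
Each limit in Theorem \ref{thm1} is thus equivalent to the corresponding limit $(v_{n+m}-v_n)/m\to0$.

Fix $u$, and let $x_n$ denote an arbitrary sequence with $x_n/\sqrt n\to\sigma z_u$. Suppose that $m$ and $y>0$ are fixed and that every such sequence eventually satisfies
\begin{equation}\label{eq:bracket}
H_{n+m}(x_n-y)<H_n(x_n)<H_{n+m}(x_n+y).
\end{equation}
Taking $x_n=v_n(u)$ and then $x_n=v_n(u)-y$ shows that $|v_{n+m}(u)-v_n(u)|\le2y$ for all large $n$.

\subsection{Proof of Part (a)}

Fix $m$, and set $\tau=1$ if $Y$ is nonlattice. We have $H^0_{n+m}(x+y)=\E H_n^0(x+y-S_m)$. Round $y-S_m$ up and down to $\tau\mathbb Z$, and apply (\ref{eq:llt}) and Lemma \ref{lem:compare}(i). For any real $y$, every limit point of $\sqrt n\{H_{n+m}(x_n+y)-H_n(x_n)\}$ lies within $\tau\phi(z_u)/\sigma+2C_0$ of $y\phi(z_u)/\sigma$. Hence (\ref{eq:bracket}) holds for some $y$ that does not depend on $m$.

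Split a gap of length $m_n$ into blocks of length $m$ and at most one shorter block. For large $n$, this gives $|v_{n+m_n}(u)-v_n(u)|\le2y(m_n/m+1)$. Divide by $m_n$, let $n\to\infty$, and then let $m\to\infty$.\qed

\subsection{Proof of Part (b)}

Fix $m$ and $\rho>0$. By Lemma \ref{lem:compare}(ii), $|\Delta_{n+j}-\Delta_{n-m}|\le\rho$ for $j=0,1$ outside an event of probability $O(1/n)$. Also, $S_{n+j}-S_{n-m}$ is independent of $V_{n-m}$. Uniformly in $x$, therefore,
\begin{equation}\label{eq:sand}
\E H_{n-m}(x-\rho-S_{m+j})-O(1/n)\le H_{n+j}(x)\le\E H_{n-m}(x+\rho-S_{m+j})+O(1/n).
\end{equation}
For any random variables $\xi$ and $\xi'$, Lemma \ref{lem:compare}(i) gives
\begin{equation}\label{eq:tv}
|\E(H_n-H_n^0)(x+\xi)-\E(H_n-H_n^0)(x+\xi')|\le2C_0n^{-1/2}d_{\rm TV}(\xi,\xi'),
\end{equation}
where $d_{\rm TV}$ is the total variation distance between their laws. Neither inequality requires $Y$ to be nonlattice.

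Now let $Y$ be nonlattice and fix $y\in\mathbb R$. Let $\zeta$ be uniform on $[-\rho,\rho]$ and independent of the data. Put $\xi=y-2\rho-S_{m+1}-\zeta$ and $\xi'=2\rho-S_m-\zeta$. By (\ref{eq:sand}) and monotonicity,
\[
H_{n+1}(x_n+y)-H_n(x_n)\ge\E H_{n-m}(x_n+\xi)-\E H_{n-m}(x_n+\xi')-O(1/n).
\]
Then (\ref{eq:llt}) and (\ref{eq:tv}) yield
\[
\liminf_{n\to\infty}\sqrt n\{H_{n+1}(x_n+y)-H_n(x_n)\}\ge(y-4\rho)\phi(z_u)/\sigma-2C_0\,d_{\rm TV}(\xi,\xi').
\]
The density of $S_m+\zeta$ is $\{H_m^0(x+\rho)-H_m^0(x-\rho)\}/(2\rho)$. By (\ref{eq:llt0}), the densities of $\xi/(\sigma\sqrt m)$ and $\xi'/(\sigma\sqrt m)$ both converge to $\phi$ as $m\to\infty$. Scheff\'e's lemma gives $d_{\rm TV}(\xi,\xi')\to0$.

Let $m\to\infty$ and then $\rho\to0$. The opposite sides of (\ref{eq:sand}) bound the upper limit in the same way, so
\[
\sqrt n\{H_{n+1}(x_n+y)-H_n(x_n)\}\to y\phi(z_u)/\sigma .
\]
Thus (\ref{eq:bracket}) holds with $m=1$ for every $y>0$.\qed

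\subsection{Proof of Part (c)}

\emph{Sufficiency.} Part (b) covers nonlattice $Y$. In the remaining case, $Y$ takes values in $\mathcal G=\tau\mathbb Z$. Fix $\rho>0$. By (\ref{eq:sand}),
\[
H_n(x)-H_{n+1}(x+2\rho)\le\E H_{n-m}(x+\rho-S_m)-\E H_{n-m}(x+\rho-S_{m+1})+O(1/n).
\]
Both $S_m$ and $S_{m+1}$ are $\mathcal G$-valued with mean zero. By (\ref{eq:llt}) and (\ref{eq:tv}), the right side is at most $n^{-1/2}\{2C_0\,d_{\rm TV}(S_m,S_{m+1})+o(1)\}$, uniformly in $x$. By (\ref{eq:llt0}) and Scheff\'e's lemma, $d_{\rm TV}(S_m,S_{m+1})\to0$ as $m\to\infty$. The same argument applies with $H_n$ and $H_{n+1}$ exchanged. Hence there are positive $\delta_n=o(n^{-1/2})$ such that, for all $x$,
\[
H_n(x)\le H_{n+1}(x+2\rho)+\delta_n,\qquad H_{n+1}(x)\le H_n(x+2\rho)+\delta_n.
\]
It follows that $|v_{n+1}(u)-v_n(u)|\le2\rho+v_n(u+\delta_n)-v_n(u-\delta_n)$ for $\delta_n<u<1-\delta_n$. For fixed $u_0\in(0,1/2)$ and large $n$,
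\[
\int_{u_0}^{1-u_0}\{v_n(u+\delta_n)-v_n(u-\delta_n)\}\,du\le2\delta_n\{v_n(1-u_0/2)-v_n(u_0/2)\}\to0.
\]
Since $\rho$ and $u_0$ are arbitrary, $v_{n+1}(U)-v_n(U)\to0$ in probability.

\emph{Necessity.} Put $\delta=\hat\eta_n-\eta_1=O_P(n^{-1/2})$. The second derivatives of $\psi$ are continuous and dominated, so Taylor's theorem and the law of large numbers give
\[
0=\bar\psi_n(\eta_1)+A\delta+\{\partial_\eta\bar\psi_n(\eta_1)-A\}\delta+\tfrac12\{\E\,\partial_\eta^2\psi(W,\eta_1)\}[\delta,\delta]+o_P(1/n).
\]
Thus $\delta$ equals $-A^{-1}\bar\psi_n(\eta_1)$ plus a vector of quadratic forms in $\bar X_n$ plus $o_P(1/n)$. Expanding $h$ to second order shows that $\Delta_n=b_0+\mathcal Q(Z_n)+o_P(1)$ for a constant $b_0$ and a quadratic form $\mathcal Q$. The limiting law is that of $b_0+\sum_j\mu_j\xi_j^2$, with finitely many real $\mu_j$ and independent standard normal $\xi_j$. For every $t$, therefore,
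\[
|\E\exp(it\Delta_n)|\to\prod_j(1+4t^2\mu_j^2)^{-1/4}>0.
\]
Suppose that $Y\in y_0+\tau\mathbb Z$ with $0<y_0<\tau$, and take $t=2\pi/\tau$. Then $\E\exp(itV_n)=\exp(itny_0)\,\E\exp(it\Delta_n)$. Since $\exp(ity_0)\ne1$, the quantity $|\E\exp(itV_{n+1})-\E\exp(itV_n)|$ has a positive limit. But $v_n(U)$ has the law of $V_n$, so this quantity would tend to zero if $v_{n+1}(U)-v_n(U)\to0$ in probability.\qed

\section{Proofs of Theorem \ref{thm2} and Corollary \ref{cor}}\label{app:C}

\subsection{A Uniform Edgeworth Expansion}\label{app:edge}

Expansions for smooth functions of means are due to \citet{bhattacharya1978} under Cram\'er's condition and to \citet{bai1991} under a partial Cram\'er condition. We need a version that is uniform under (C), so we prove one.

\begin{lemma}\label{lem:edge}
Assume R($s$) and (C) with $s\ge4$. Put $\kappa=s-3$ and $\epsilon=n^{-1/2}$. Then
\[
\sup_x|F_n(a\sqrt n+\sigma x)-G(\epsilon,x)|\le C\epsilon^\kappa,\qquad G(\epsilon,x)=\Phi(x)+\phi(x)\sum_{j=1}^\kappa\epsilon^jP_j(x).
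\]
The $P_j$ are polynomials that do not depend on $n$, have degrees and coefficients bounded by $C$, and satisfy $P_j(-x)=(-1)^{j+1}P_j(x)$.
\end{lemma}

\begin{proof}
Let $\mathcal T_\epsilon(z)=\Pi(\epsilon z,\epsilon^2)/(\sigma\epsilon)$. This is a polynomial in $(\epsilon,z)$ with $\mathcal T_0(z)=b^\top z/\sigma$ and $\mathcal T_{-\epsilon}(-z)=-\mathcal T_\epsilon(z)$. The Fuk--Nagaev inequality \citep{nagaev1979}, applied to each coordinate, gives
\[
\Pr(|Z_n|>x)\le C\epsilon^{s-2}x^{-s}+C\exp(-cx^2).
\]
Take $x=\log n$ and use (\ref{eq:poly}). Outside an event of probability $O(\epsilon^\kappa)$, we obtain $(T_n-a\sqrt n)/\sigma=\mathcal T_\epsilon(Z_n)+O(\epsilon^\kappa)$. Any $G$ of the stated form has a bounded derivative in $x$, so it suffices to expand the distribution of $\mathcal T_\epsilon(Z_n)$.

Let $\varphi_n$ be its characteristic function. Choose a smooth $\chi:\mathbb R^D\to[0,1]$ that equals one near zero, with support so small that $|\nabla_x\Pi(x,1/n)-b|\le1/(2\Lambda)$ there for large $n$. Put $f_t(z)=\chi(\epsilon z)\exp\{it\mathcal T_\epsilon(z)\}$. Markov's inequality gives $|\varphi_n(t)-\E f_t(Z_n)|\le C\epsilon^s$ for all $t$.

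\emph{Step 1: smooth test functions.} This step is a simple case of the expansions of \citet{gotze1978}. Let $Z\sim\mathcal N(0,\operatorname{Cov}X)$. Define the differential operators
\[
\mathcal K_j=\sum_{|\nu|=j}\operatorname{cum}_\nu(X)\,\partial^\nu/\nu!,\qquad\mathcal K=\sum_{j=2}^{s-1}\epsilon^{j-2}\mathcal K_j.
\]
Let $\mathcal D_j(v)$ be the coefficient of $\epsilon^j$ in the formal series $\exp\{v(\mathcal K-\mathcal K_2)\}$. Each of its terms has an order of differentiation with the parity of $j$. For $v\in[0,1]$, set
\[
\mathcal S_vf(z)=\sum_{j=0}^\kappa\epsilon^j\,\E(\mathcal D_j(v)f)(z+\sqrt vZ),\qquad\mathcal Af(z)=\E f(z+\epsilon X).
\]
In this step, $O(\epsilon^j)$ denotes a function bounded by $C\epsilon^j\|f\|$. Here $\|f\|$ is the largest supremum norm of a derivative of $f$ of order at most a large constant that depends on $s$.

The heat equation and the definition of $\mathcal D_j$ give $\partial_v^j\mathcal S_vf=\mathcal K^j\mathcal S_vf+O(\epsilon^{\kappa+1})$ for $1\le j\le s$. Taylor's theorem in $v$ then gives
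\[
\mathcal S_{v+\epsilon^2}f=\sum_{j<s}(\epsilon^2\mathcal K)^j\mathcal S_vf/j!+O(\epsilon^s).
\]
Taylor's theorem in $z$ and the relation between moments and cumulants give the same expression for $\mathcal A\mathcal S_vf$. The operator $\mathcal A$ does not increase the supremum norm, and $\mathcal S_0f=f$. Telescoping over $v=0,1/n,\dots,(n-1)/n$ yields
\begin{equation}\label{eq:smooth}
\E f(Z_n)=\mathcal A^nf(0)=\mathcal S_1f(0)+O(\epsilon^{\kappa+1}).
\end{equation}

\emph{Step 2: low frequencies.} All derivatives of $\mathcal T_\epsilon$ of positive order are bounded on the support of $f_t$, so $\|f_t\|\le C(1+|t|)^C$. Apply (\ref{eq:smooth}), and use the Gaussian tails of $Z$ to remove $\chi$ from the right side. Up to an error of at most $C\epsilon^{\kappa+1}(1+|t|)^C$, $\varphi_n(t)$ equals
\[
\Gamma(\epsilon,t)=\sum_{j=0}^\kappa\epsilon^j\,\E\bigl(\mathcal D_j(1)\exp(it\mathcal T_\epsilon)\bigr)(Z).
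\]
This expression is defined for $|\epsilon|\le1$. The symmetry of $Z$ and the parities of $\mathcal D_j$ and $\mathcal T_\epsilon$ give $\Gamma(-\epsilon,-t)=\Gamma(\epsilon,t)$. Also, $\Gamma(\epsilon,0)=1$.

Expand $\Gamma$ to order $\kappa$ in $\epsilon$. The remainder obeys the same error bound. Each coefficient is the expectation of $\exp(itb^\top Z/\sigma)$ times a real polynomial in $(it,Z)$. Evaluating these Gaussian integrals gives
\begin{equation}\label{eq:low}
\Bigl|\varphi_n(t)-\exp(-t^2/2)\sum_{j=0}^\kappa\epsilon^j\tilde P_j(it)\Bigr|\le C\epsilon^{\kappa+1}(1+|t|)^C.
\end{equation}
The $\tilde P_j$ are real polynomials with bounded degrees and coefficients. They satisfy $\tilde P_0=1$, $\tilde P_j(0)=0$ for $j\ge1$, and $\tilde P_j(-x)=(-1)^j\tilde P_j(x)$. The approximation in (\ref{eq:low}) is the Fourier--Stieltjes transform $\hat G(t)$ of $G(\epsilon,x)=\sum_j\epsilon^j\tilde P_j(-d/dx)\Phi(x)$, which has the stated form and parity.

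\emph{Step 3: high frequencies.} Every characteristic function $\varphi$ satisfies $1-|\varphi(2t)|^2\le4\{1-|\varphi(t)|^2\}$. Iterating this inequality extends (C) to
\begin{equation}\label{eq:cone}
|\E\exp\{it(b+y)^\top X\}|\le\exp\{-c\min(t^2,1)\}\qquad(t\in\mathbb R,\ |y|\le1/\Lambda).
\end{equation}
Let $\log n\le|t|\le\epsilon^{-\kappa}$. Put $\vartheta=t\sqrt n/\sigma$, $g(x)=\chi(x)\exp\{i\vartheta\Pi(x,1/n)\}$ and $\hat g(\xi)=\int g(x)\exp(-i\xi^\top x)\,dx$. By Fourier inversion,
\[
\E f_t(Z_n)=\E g(\bar X_n)=(2\pi)^{-D}\int\hat g(\xi)\{\E\exp(i\xi^\top X/n)\}^n\,d\xi.
\]
By (\ref{eq:cone}), the region $|\xi-\vartheta b|\le|\vartheta|/\Lambda$ contributes at most $C|\vartheta|^D\exp(-c\log^2n)\le C\epsilon^s$.

Outside that region, the phase $\vartheta\Pi(x,1/n)-\xi^\top x$ has gradient of norm at least $|\xi-\vartheta b|/2$ on the support of $\chi$. Its derivatives of positive order are $O(|\xi-\vartheta b|)$ there. Integrating by parts $D+s$ times gives $|\hat g(\xi)|\le C|\xi-\vartheta b|^{-D-s}$. The outer region thus contributes at most $C|\vartheta|^{-s}\le C\epsilon^s$. Hence $|\varphi_n(t)|\le C\epsilon^s$ in this range of $t$, and the same bound holds for $\hat G(t)$.

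\emph{Step 4: inversion.} Esseen's smoothing inequality \citep[Chapter 5]{petrov1995} bounds the uniform distance between the distribution function of $\mathcal T_\epsilon(Z_n)$ and $G(\epsilon,\cdot)$ by
\[
C\int_{|t|\le\epsilon^{-\kappa}}\frac{|\varphi_n(t)-\hat G(t)|}{|t|}\,dt+C\epsilon^\kappa\sup_x|\partial_xG(\epsilon,x)|.
\]
For $|t|\le\epsilon^\kappa$, the integrand is bounded because $\E|\mathcal T_\epsilon(Z_n)|\le C$. Use (\ref{eq:low}) for $\epsilon^\kappa\le|t|\le\log n$, and Step 3 for the remaining $t$. Each range contributes $O(\epsilon^\kappa)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

\emph{Approximate quantiles.} For part (a), take $s=2J+2$, so that $\kappa=2J-1$. We may assume that $N$ is large, since otherwise the bound holds after increasing $C$. Let $x(\epsilon,z)$ be the solution of $G(\epsilon,x)=\Phi(z)$ near $(\epsilon,x)=(0,z)$, and let
\[
Q(\epsilon,z)=z+\sum_{j=1}^{2J-2}\epsilon^jc_j(z)
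\]
be its Taylor polynomial in $\epsilon$. Differentiating the defining equation at $\epsilon=0$ and dividing by $\phi(z)$ shows inductively that the $c_j$ are polynomials with bounded degrees and coefficients. Because $G(-\epsilon,-x)=1-G(\epsilon,x)$, we have $x(-\epsilon,-z)=-x(\epsilon,z)$. Hence $c_j(-z)=(-1)^{j+1}c_j(z)$.

For $0\le\epsilon\le N^{-1/2}$ and $|z|\le\log N$, we have $|Q-z|\le1$ and $1/2\le\partial_zQ\le2$. The function $\epsilon\mapsto G(\epsilon,Q(\epsilon,z))-\Phi(z)$ and its first $\kappa-1$ derivatives vanish at zero. Its $\kappa$th derivative is $\phi(Q)$ times a polynomial in $(\epsilon,z)$, and so is bounded in this range. Thus $|G(\epsilon,Q(\epsilon,z))-\Phi(z)|\le C\epsilon^\kappa$.

For part (a), define $y_m(u)=a\sqrt m+\sigma Q(m^{-1/2},z_u)$ and $\omega=CN^{1/2-J}$ with a large $C\ge1$. For part (b), define $y_m(u)=a\sqrt m+\sigma z_u$ and take $\omega$ as in the statement. Put $\delta=\omega+e_R$ and $I(u)=\phi(z_u)$. In both cases, for $m\in\{n,n_1,\dots,n_J\}$ and $u\in[\delta,1-\delta]$,
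\begin{equation}\label{eq:approxq}
|F_m(y_m(u))-u|\le\omega,\qquad\frac\sigma{2I(u)}\le y_m'(u)\le\frac{2\sigma}{I(u)}.
\end{equation}
In part (a), this follows from Lemma \ref{lem:edge}, because such $u$ have $|z_u|\le(\kappa\log N)^{1/2}\le\log N$.

By parity, $\{y_m(u)+y_m(1-u)\}/\sqrt m$ and $y_m(u)-y_m(1-u)$ are polynomials in $1/m$ of degree at most $J-1$. Lagrange interpolation reproduces them, so
\begin{equation}\label{eq:exact}
y_n(u)=\sum_{j=1}^Jw_j(n)\left\{\sqrt{\frac n{n_j}}\,\frac{y_{n_j}(u)+y_{n_j}(1-u)}2+\frac{y_{n_j}(u)-y_{n_j}(1-u)}2\right\}.
\end{equation}
By (\ref{eq:nodes}), $|w_j(n)|\le L^{3J}$ for all $n\ge N$.

\emph{Stability.} Let $\hat q_n(u)=\hat t^{(n)}_{\lceil uR\rceil}$. Then $\hat F_n(x)$ is the Lebesgue measure of $\{u\in(0,1):\hat q_n(u)\le x\}$. Except at the finitely many $u$ with $uR\in\mathbb Z$, which we ignore, $\hat q_n(u)$ is the right side of (\ref{eq:exact}) with each $y_{n_j}$ replaced by the empirical quantile function $\tilde q_j(u)=t_{\lceil uR\rceil,j}$.

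By the Dvoretzky--Kiefer--Wolfowitz inequality \citep{massart1990}, an empirical distribution function from $R$ draws has uniform error greater than $e_R$ with probability at most $2\exp(-2Re_R^2)=\gamma/J$. Work on the event that none of the $J$ errors exceeds $e_R$. This event does not depend on $n$.

Let $\delta'=48JL^{3J}\sqrt{n/N}\,\delta$. We show that $\sup_x|\hat F_n(x)-F_n(x)|\le4\delta'$, and we may assume that $4\delta'<1$. Take $u\in[2\delta',1-2\delta']$. The function $I$ is concave and vanishes at $0$ and $1$, so $1/2\le I(u')/I(u)\le3/2$ when $|u'-u|\le\delta'$. By (\ref{eq:approxq}), $\tilde q_j(u)$ lies between $y_{n_j}(u-2\delta)$ and $y_{n_j}(u+2\delta)$. Hence
\[
|\tilde q_j(u)-y_{n_j}(u)|\le8\sigma\delta/I(u).
\]
The same bound holds at $1-u$. By (\ref{eq:exact}),
\[
|\hat q_n(u)-y_n(u)|\le16JL^{3J}\sqrt{n/N}\,\frac{\sigma\delta}{I(u)}=\frac{\sigma\delta'}{3I(u)}.
\]
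The lower bound on $y_n'$ places $\hat q_n(u)$ between $y_n(u-\delta')$ and $y_n(u+\delta')$. Therefore $|F_n(\hat q_n(u))-u|\le2\delta'$.

For $u$ in this range, $u<F_n(x)-2\delta'$ implies $\hat q_n(u)<x$, and $u>F_n(x)+2\delta'$ implies $\hat q_n(u)>x$. Allowing for the excluded tails gives $|\hat F_n(x)-F_n(x)|\le4\delta'$. This proves both bounds. The last claim of part (b) follows from Lemma \ref{lem:compare}(i) and the Berry--Esseen theorem for $S_n$.\qed

\subsection{Proof of Corollary \ref{cor}}

Fix one process, with effect $a$, true power $\pi(n)$ and estimated power $\hat\pi(n)$. For the one-sided test and real $n\ge N$, put
\[
\bar\pi(n)=1-G\bigl(n^{-1/2},(z_{1-\alpha}-a\sqrt n)/\sigma\bigr).
\]
Lemma \ref{lem:edge} with $s=6$ gives $|\pi(n)-\bar\pi(n)|\le CN^{-3/2}$ at integers $n\ge N$. Since $a\sqrt N\ge1/L$, there is an integer constant $L'$ such that $\pi(n)\ge1-\beta/2$ for all $n\ge L'N$, provided that $N$ is large. On $[N,L'N]$, the quantity $a\sqrt n$ is bounded above and away from zero, so
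\[
\bar\pi'(n)=\frac a{2\sigma\sqrt n}\,\phi\Bigl(\frac{z_{1-\alpha}-a\sqrt n}\sigma\Bigr)+O(N^{-3/2})\ge\frac cN.
\]
For the two-sided test, $\bar\pi$ includes both tails. The density above becomes $\phi((z_{1-\alpha/2}-a\sqrt n)/\sigma)-\phi((z_{1-\alpha/2}+a\sqrt n)/\sigma)$, which is also bounded away from zero.

For large $N$, $\pi$ is therefore increasing on the integers in $[N,L'N]$. Under $\Psi_{1,k}$, the adequate sample sizes $n\ge N$ are exactly the integers $n\ge n_k^*$ for some $n_k^*\in[N,L'N]$. Hence $n^*=\max_kn_k^*$.

Apply Theorem \ref{thm2}(a) to each process with $\gamma/K$ in place of $\gamma$. With probability at least $1-\gamma$, for every process, both $\pi$ and $\hat\pi$ are within
\[
\delta=C\bigl\{N^{-3/2}+\sqrt{\log(4K/\gamma)/R}\bigr\}
\]
of $\bar\pi$ at the integers in $[N,L'N]$. The lower bounds on $N$ and $R$ ensure that $2\delta\le\beta/2$, so $\hat n_k\le L'N$.

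If $\hat n_k\ne n_k^*$, let $n_-$ be the smaller and $n_+$ the larger. Their definitions give $\bar\pi(n_-)\ge1-\beta-\delta$ and $\bar\pi(n_+-1)<1-\beta+\delta$. Hence $n_+-1-n_-<2\delta N/c$. Finally, $|\hat n-n^*|\le\max_k|\hat n_k-n_k^*|$.\qed

\section{Proof of Theorem \ref{thm3}}\label{app:D}

We use Le Cam's two-point argument. Suppose that the simulation outputs of two processes are within total variation distance $1/2$, and that their powers at $n$ differ by $2\delta$. Then any estimator has error at least $\delta$ with probability at least $1/4$ under one of them. It suffices to construct one pair for each term in the bound, because the larger term is at least half of their sum.

Let $W$ have $J+1$ coordinates. The first is $\mathcal N(\mu_0,1)$, and the others are constants $\mu_1,\dots,\mu_J$. Take $\psi(w,\eta)=w-\eta$ and $h((\mu_0,\dots,\mu_J),v)=\sum_{j=0}^J\mu_jv^j=:P(v)$. Then $T_m\sim\mathcal N(\sqrt mP(1/m),1)$ for every $m$. Conditions R($2J+2$) and (C) hold with a fixed $\Lambda$ whenever $|\mu_1|,\dots,|\mu_J|\le2^J$. The base process has $P\equiv a=z_{1-\alpha}/\sqrt n$, so its power at $n$ is $1/2$.

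\emph{Simulation error.} Compare the base process with $P\equiv a+\lambda$, where $\lambda=\min\{n^{-1/2},(JLNR)^{-1/2}\}$. The Kullback--Leibler divergence between the outputs is $\lambda^2R\sum_jn_j/2\le1/2$. By Pinsker's inequality, their total variation distance is at most $1/2$. The powers at $n$ differ by $\Phi(\lambda\sqrt n)-1/2\ge c\min\{1,\sqrt{n/(NR)}\}$.

\emph{Interpolation error.} Let $\Omega(v)=\prod_j(v-1/n_j)$, and compare the base process with $P=a+\lambda\Omega$, where $\lambda=\min\{1,N^J/\sqrt n\}$. The outputs have exactly the same law for every $R$. The assumptions on $n$ give $cN^{-J}\le|\Omega(1/n)|\le N^{-J}$. The powers at $n$ therefore differ by at least $c\min\{1,\sqrt nN^{-J}\}$. This proves the main claim.

\emph{A statistic with no explicit dependence on $1/n$.} Suppose that $R\le N^B$, and fix an integer $m\ge\max(2,2B)$. The map $\nu\mapsto(\sum_k\nu_k,\sum_k\nu_k^2,\dots,\sum_k\nu_k^m)$ on $\mathbb R^m$ has a nonsingular Jacobian at points with distinct coordinates. Hence there are $\nu,\nu'\in\mathbb R^m$ with different sums but equal power sums of orders $2,\dots,m$.

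Let $W$ consist of an $\mathcal N(a,1)$ variable, $m$ standard normal variables $\xi_1,\dots,\xi_m$, all independent, and constants $\mu_{k,j}$ for $1\le k\le m$ and $0\le j\le J$. Again let $\psi(w,\eta)=w-\eta$. Write the corresponding coordinates of $\eta$ as $x_0$, $x_k$ and $\mu_{k,j}$, and take $h=x_0+\sum_{k,j}\mu_{k,j}x_k^{2j}$. The conditions hold uniformly for bounded $\mu_{k,j}$. Setting all $\mu_{k,j}=0$ reproduces the pair used for simulation error.

For the other term, write $\Omega(v)=\sum_j\Omega_jv^j$ and set $\mu_{k,j}=\lambda\nu_k\Omega_j/\E\xi_1^{2j}$. Here $\lambda=c_0\min\{1,N^J/\sqrt n\}$ for a small constant $c_0$. At any sample size $n'\ge N$,
\[
T_{n'}=a\sqrt{n'}+Z+\lambda\sum_k\nu_k\zeta_k,\qquad\zeta_k=\sqrt{n'}\sum_j\Omega_j\bar\xi_k^{\,2j}/\E\xi_1^{2j},
\]
where $Z$ is standard normal and independent of the $\zeta_k$. The $\zeta_k$ are independent and identically distributed with mean $\sqrt{n'}\,\Omega(1/n')$. Their $L^{m+1}$ norms are $O(\sqrt{n'}N^{-J})$, because $|\Omega_j|\le CN^{j-J}$.

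At each simulated sample size, this mean is zero. The perturbations built from $\nu$ and $\nu'$ then share their first $m$ cumulants, and hence their first $m$ moments. Taylor expansion of the shifted normal density in $L^1$ bounds the total variation distance for one repetition by $CN^{-(m+1)(J-1/2)}$. The distance between the complete outputs is at most $CRN^{-(m+1)/2}\le1/2$ for large $N$.

At $n$, put $\delta=\lambda\sqrt nN^{-J}\le c_0$. The power under $\nu$ is
\[
\E\Phi\Bigl(\lambda\sum_k\nu_k\zeta_k\Bigr)=\frac12+\phi(0)\lambda\sqrt n\,\Omega(1/n)\sum_k\nu_k+O(\delta^2).
\]
The powers under $\nu$ and $\nu'$ thus differ by at least $c\delta$ when $c_0$ is small.\qed

\medskip
To verify the comment after Theorem \ref{thm3}, suppose that $1-\beta>\alpha$. In the first construction, take $J=1$, $n_1=N$ and $a=(z_{1-\alpha}+z_{1-\beta})/\sqrt{2N}$. The processes $P\equiv a$ and $P(v)=a+v-1/N$ give the same law at $n_1$. The first requires sample size $2N$. Under the second, the mean of $T_{2N}$ is lower by $(2N)^{-1/2}$, and the mean of $T_n$ increases at a rate of order $1/N$ on $[N,3N]$. Its required sample size therefore exceeds $2N$ by order $\sqrt N$.

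\end{document}
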